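\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title{An elementary approach to solid hulls of weighted spaces of entire functions.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bonet and Taskinen which
describes the solid hull of the weighted space $H_v^\infty(\C)$ of entire functions.
Lusky's decomposition theory is replaced by two geometric series. Kislyakov's
theorem on polynomials with large coefficients is proved directly, by perturbing an
almost extremal triple of polynomials. The same argument determines the solid hull
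for every radial weight.
\end{abstract}

\section{Introduction and a first estimate.}\label{sec1}

The purpose of this note is to prove by elementary means the main result of Bonet and
Taskinen in \cite{BT}. It says how large the Taylor coefficients of an entire
function $f$ can be when $v|f|$ is bounded for a radial weight $v$. For instance, they
deduce that a sequence $(b_m)_{m=0}^\infty$ is dominated in modulus by the
coefficients of a function $f(z)=O(e^{|z|})$ exactly when
$$
\sup_{n\in\N}\ e^{-2n^2}\sum_{n^2<m\le (n+1)^2}|b_m|^2n^{4m}<\infty .
$$
Their general statement, \cite[Theorem 2.5]{BT}, is contained in Theorem \ref{main}
below. In Section \ref{sec3} we observe that our proof also gives a description of the
solid hull without any regularity assumption on the weight.

The proof in \cite{BT} depends on two substantial outside results. The first is
\cite[Corollary 2.8]{BST}, due to Bennett, Stegenga and Timoney, which supplies
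bounded polynomials with large coefficients. It is a consequence of Kislyakov's
analytic version \cite{Ki} of the theorem of de Leeuw, Kahane and Katznelson
\cite{LKK}. The second is Lusky's decomposition of $H_v^\infty(\C)$ by uniformly
bounded operators of de la Vall\'ee-Poussin type, with the equivalent norm it produces
\cite{L}. The theorem was carried over to the disc in \cite{BT2}, and it is quoted and
applied in \cite{BLT} and \cite{S}.

We assume neither of these two results. Our tools are Parseval's identity, the maximum
principle, Jensen's formula for a linear function and the positivity of the Fej\'er
kernel. The main point is a short proof of the polynomial form of Kislyakov's theorem,
Lemma \ref{poly}, and it draws on several known ideas. Bounding every coefficient from
below by perturbing the maximizer of a single functional is the strategy of Nazarov
\cite{N}, who followed Bang \cite{Ba}. Our perturbation is one step of the
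Rudin--Shapiro recursion \cite{R}, in the weighted form which Fournier \cite{F} used
for lacunary coefficients. The logarithmic integral which controls it is familiar from
nonlinear Fourier analysis \cite{TT}. The estimates by which we add up the polynomials
are in the spirit of \cite[Corollary 3.2 and Proposition 5.2]{L}, but they need no
operators.

Throughout, a \textit{weight} is a continuous, non-increasing function
$v:[0,\infty[\,\to\,]0,\infty[$ such that $r^mv(r)\to0$ as $r\to\infty$ for every
$m\in\N=\{1,2,\dots\}$. We write $M(f,r):=\max_{|z|=r}|f(z)|$, and $H_v^\infty(\C)$
consists of the entire functions $f$ with
$$
\Vert f\Vert_v:=\sup_{r>0}v(r)M(f,r)<\infty .
$$
It contains the polynomials. The $m$-th Taylor coefficient of $f$ is denoted by
$\hat f(m)$. The \textit{solid hull} of $H_v^\infty(\C)$, see \cite{AS}, is the set
$S(H_v^\infty(\C))$ of the complex sequences $(b_m)_{m=0}^\infty$ for which some
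$f\in H_v^\infty(\C)$ satisfies $|b_m|\le|\hat f(m)|$ for all $m\ge0$. Integrals over
the unit circle $\T$ are taken with respect to the normalized arc length $\sigma$.

One half of the theorem is immediate from the following observation, which appears as
\cite[Proposition 1.3]{BT}.

\begin{proposition}\label{easy}
For every weight $v$ and every $(b_m)_{m=0}^\infty\in S(H_v^\infty(\C))$,
\begin{equation}\label{l2}
\sup_{r>0}\,v(r)\Big(\sum_{m=0}^\infty|b_m|^2r^{2m}\Big)^{1/2}<\infty .
\end{equation}
\end{proposition}

\begin{proof}
If $f\in H_v^\infty(\C)$ and $|b_m|\le|\hat f(m)|$ for all $m$, then Parseval's identity
gives $\sum_m|b_m|^2r^{2m}\le\int_\T|f(rz)|^2\,d\sigma(z)\le\Vert f\Vert_v^2/v(r)^2$.
\end{proof}

\section{The solid hull of $H_v^\infty(\C)$.}\label{sec2}

Let $v$ be a weight. For each real $m>0$ fix a point $r_m>0$ at which $r^mv(r)$ attains
its maximum, and put
$$
u_m(r):=\frac{r^mv(r)}{r_m^mv(r_m)},\qquad r\ge0 .
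$$
Thus $0\le u_m\le1=u_m(r_m)$. Since $r_m^mv(r_m)\ge(2R)^mv(2R)$ for every $R>0$, we have
\begin{equation}\label{small}
u_m(r)\le 2^{-m}\,v(0)/v(2R)\qquad\text{for }0\le r\le R .
\end{equation}
In particular $r_m\to\infty$ as $m\to\infty$. For $0<m<s$, the quantities used in
\cite{L} and \cite{BT} are
$$
A(m,s):=\Big(\frac{r_m}{r_s}\Big)^m\frac{v(r_m)}{v(r_s)}=\frac1{u_m(r_s)},\qquad
B(m,s):=\Big(\frac{r_s}{r_m}\Big)^s\frac{v(r_s)}{v(r_m)}=\frac1{u_s(r_m)} .
$$

We also need the geometric mean $G(\varphi):=\exp\int_\T\log|\varphi|\,d\sigma$ of a
polynomial $\varphi$, with $G(0)=0$, and Jensen's formula
\begin{equation}\label{jensen}
\int_\T\log|a+\zeta d|\,d\sigma(\zeta)=\log\max(|a|,|d|),\qquad a,d\in\C .
\end{equation}
Applied to the linear factors of $\varphi$, it shows that $G(\varphi)=|\varphi(0)|$ if
$\varphi$ has no zeros in the open unit disc.

Two lemmas prepare the theorem. Apart from the value of the constant, the first is the
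result which \cite{BT} takes from \cite{BST} and \cite{Ki}.

\begin{lemma}\label{poly}
Given $\beta_0,\dots,\beta_N\ge0$, there is a polynomial $P$ of degree at most $N$ with
$$
|\hat P(j)|\ge\beta_j\quad(0\le j\le N)\qquad\text{and}\qquad
M(P,1)\le200\Big(\sum_{j=0}^N\beta_j^2\Big)^{1/2}.
$$
\end{lemma}

\begin{proof}
We may assume that $N\ge1$ and $\sum_j\beta_j^2=1/4$. For a triple $x=(g,h,\varphi)$ of
polynomials of any degrees, let
$\Vert x\Vert:=\max_\T\,(|g|^2+|h|^2+|\varphi|^2)^{1/2}$ and
$$
a_j(x):=\Big(1-\frac jN\Big)\hat g(j)+\frac jN\,\hat h(N-j),\qquad
J(x):=\sum_{j=0}^N\beta_j|a_j(x)|+G(\varphi).
$$
Suppose that $\Vert x\Vert\le1$. In terms of the Fej\'er means
$Fg(z):=\sum_{j=0}^N(1-j/N)\hat g(j)z^j$, which do not increase the supremum on $\T$,
\begin{equation}\label{fejer}
\Big|\sum_{j=0}^Na_j(x)z^j\Big|=\big|Fg(z)+z^NFh(1/z)\big|\le2,\qquad z\in\T .
\end{equation}
It is therefore enough to find such an $x$ with $|a_k(x)|\ge\beta_k/50$ for all $k$, and
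to take $P(z):=50\sum_{j=0}^Na_j(x)z^j$.

\smallskip
\textit{Choice of $x$.} If $\Vert x\Vert\le1$, then $G(\varphi)\le1$, and
$\sum_j|a_j(x)|^2\le\int_\T(|g|^2+|h|^2)\,d\sigma\le1$ by convexity and Parseval's
identity. Hence $\sum_j\beta_j|a_j(x)|\le1/2$. As $J(0,0,1)=1$, the number
$\Lambda:=\sup_{\Vert x\Vert\le1}J(x)$ lies in $[1,3/2]$. Given $\varepsilon>0$, fix
$x=(g,h,\varphi)$ with
$$
\Vert x\Vert\le1\qquad\text{and}\qquad J(x)\ge\max(1,\Lambda-\varepsilon).
$$
Then $G(\varphi)\ge1/2$. Replacing each factor $z-\alpha$ of $\varphi$ with $|\alpha|<1$
by $1-\bar\alpha z$ does not change $|\varphi|$ on $\T$. So we may assume that
$|\varphi(0)|=G(\varphi)\ge1/2$.

\smallskip
\textit{Perturbation of $x$.} Fix $k$ with $\beta_k>0$. By the symmetry which exchanges
$g$ with $h$ and $j$ with $N-j$, it suffices to treat $k\le N/2$. Let $t:=\beta_k/6$ and
$$
x_\zeta:=\big(g+t\zeta z^k\varphi,\ h,\ \zeta z^k\varphi-tg\big),\qquad\zeta\in\T .
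$$
The identity $|a+td|^2+|d-ta|^2=(1+t^2)(|a|^2+|d|^2)$ gives
$\Vert x_\zeta\Vert\le\sqrt{1+t^2}$. Since $J$ is positively homogeneous,
\begin{equation}\label{upper}
J(x_\zeta)\le\Lambda\sqrt{1+t^2}\le\Lambda+\tfrac34t^2 .
\end{equation}
Now we average each term of $J(x_\zeta)$ over $\zeta$. We have
$a_j(x_\zeta)=a_j(x)+\zeta d_j$, where $d_j$ does not depend on $\zeta$ and
$|d_k|=t(1-k/N)|\varphi(0)|\ge t/4$. The mean modulus of a function on $\T$ dominates its
Fourier coefficients, so
$$
\int_\T|a_j(x_\zeta)|\,d\sigma(\zeta)\ge|a_j(x)|\quad(j\ne k),\qquad
\int_\T|a_k(x_\zeta)|\,d\sigma(\zeta)\ge\frac t4 .
$$
For the last term we use the convexity of $\exp$, Fubini's theorem (the integrand is
bounded above) and \eqref{jensen}:
$$
\int_\T G(\zeta z^k\varphi-tg)\,d\sigma(\zeta)\ge
\exp\int_\T\int_\T\log|\zeta z^k\varphi(z)-tg(z)|\,d\sigma(\zeta)\,d\sigma(z)
\ge G(\varphi).
$$
Thus the mean of $J(x_\zeta)$ is at least $J(x)+\beta_k(t/4-|a_k(x)|)$. Comparing this
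with \eqref{upper} and using $J(x)\ge\Lambda-\varepsilon$, we obtain
$$
\beta_k|a_k(x)|\ge\frac{\beta_kt}4-\frac{3t^2}4-\varepsilon
=\frac{\beta_k^2}{48}-\varepsilon .
$$
The choice $\varepsilon:=\min\{\beta_j^2:\beta_j>0\}/1200$ gives
$|a_k(x)|\ge\beta_k/50$ for all $k$.
\end{proof}

\begin{lemma}\label{sum}
Let $0<m_1<m_2<\dots$ tend to infinity and let $b>1$. If $A(m_n,m_{n+1})\ge b$ and
$B(m_n,m_{n+1})\ge b$ for all $n\in\N$, then
$$
\sum_{n=1}^\infty u_{m_n}(r)\le\frac{2b}{b-1}\qquad\text{for all }r>0 .
$$
\end{lemma}

\begin{proof}
The quotient $u_{m_{n+1}}(r)/u_{m_n}(r)$ is a positive multiple of $r^{m_{n+1}-m_n}$, so
it increases with $r$. Its value at $r_{m_n}$ is $1/B(m_n,m_{n+1})\le1/b$, and its value
at $r_{m_{n+1}}$ is $A(m_n,m_{n+1})\ge b$. Hence $r_{m_n}<r_{m_{n+1}}$ and
$$
u_{m_{n+1}}(r)\le\frac{u_{m_n}(r)}b\ \text{ if }r\le r_{m_n},\qquad
u_{m_n}(r)\le\frac{u_{m_{n+1}}(r)}b\ \text{ if }r\ge r_{m_{n+1}} .
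$$
Given $r$, let $j$ be the first index with $r\le r_{m_j}$. Since $u_m\le1$, we get
$u_{m_n}(r)\le b^{-(n-j)}$ for $n\ge j$ and $u_{m_n}(r)\le b^{-(j-1-n)}$ for $n<j$. Each
of the two geometric series has sum at most $b/(b-1)$.
\end{proof}

We can now prove the theorem of Bonet and Taskinen.

\begin{theorem}\label{main}
Let $v$ be a weight. Suppose that the real numbers $0<m_1<m_2<\dots$ tend to infinity and
that, for some constants $K\ge b>1$ and all $n\in\N$,
\begin{equation}\label{cond}
b\le A(m_n,m_{n+1})\le K\qquad\text{and}\qquad b\le B(m_n,m_{n+1})\le K .
\end{equation}
Then a sequence $(b_m)_{m=0}^\infty$ belongs to $S(H_v^\infty(\C))$ if and only if
\begin{equation}\label{blocks}
C:=\sup_{n\in\N}\,v(r_{m_n})
\Big(\sum_{m_n<m\le m_{n+1}}|b_m|^2r_{m_n}^{2m}\Big)^{1/2}<\infty .
\end{equation}
\end{theorem}

\begin{remark}
The hypothesis in \cite{BT} is \eqref{cond} with $b>2$. As in that paper, the $m_n$ need
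not be integers, and the sum in \eqref{blocks} runs over the integers of
$]m_n,m_{n+1}]$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1.} \textit{Condition \eqref{blocks} is necessary.}
Take $r=r_{m_n}$ in Proposition \ref{easy} and keep only the terms with
$m_n<m\le m_{n+1}$.

\medskip\noindent
\textbf{Step 2.} \textit{Condition \eqref{blocks} is sufficient.}
Put $\rho_n:=r_{m_n}$. By \eqref{cond} and \eqref{blocks},
\begin{equation}\label{rho}
\min\big(u_{m_n}(\rho_n),u_{m_{n+1}}(\rho_n)\big)\ge\frac1K,\qquad
\sum_{m_n<m\le m_{n+1}}|b_m|^2\rho_n^{2m}\le\frac{C^2}{v(\rho_n)^2},
\end{equation}
and we shall use no other property of the radii $\rho_n$.

Fix $n$. If $]m_n,m_{n+1}]$ contains no integer, let $Q_n:=0$. Otherwise let
$p,\dots,p+N$ be its integers, let $P$ be given by Lemma \ref{poly} for
$\beta_j:=|b_{p+j}|\rho_n^{p+j}$, and set
$$
Q_n(z):=(z/\rho_n)^pP(z/\rho_n).
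$$
Then $|\hat Q_n(m)|\ge|b_m|$ for $m_n<m\le m_{n+1}$, and the other coefficients of $Q_n$
vanish. Moreover, $M(P,1)\le200\,C/v(\rho_n)$. The maximum principle, applied to $P(w)$
and to $w^NP(1/w)$ in the unit disc, shows that for all $w\in\C$
$$
|w^pP(w)|\le M(P,1)\max\big(|w|^p,|w|^{p+N}\big)
\le M(P,1)\big(|w|^{m_n}+|w|^{m_{n+1}}\big).
$$
Since $(r/\rho_n)^m\,v(r)/v(\rho_n)=u_m(r)/u_m(\rho_n)$ for every $m>0$, it follows from
\eqref{rho} that
$$
v(r)M(Q_n,r)\le200\,CK\big(u_{m_n}(r)+u_{m_{n+1}}(r)\big),\qquad r>0 .
$$
We sum over $n$ with the help of Lemma \ref{sum}:
$$
v(r)\sum_{n=1}^\infty M(Q_n,r)\le\frac{800\,CKb}{b-1},\qquad r>0 .
$$
So $\sum_nQ_n$ converges uniformly on every disc, and its sum lies in $H_v^\infty(\C)$.
As the intervals $]m_n,m_{n+1}]$ are disjoint, the function
$f(z):=\sum_{0\le m\le m_1}b_mz^m+\sum_nQ_n(z)$ of $H_v^\infty(\C)$ satisfies
$|\hat f(m)|\ge|b_m|$ for all $m\ge0$.
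\end{proof}

\section{Arbitrary weights.}\label{sec3}

The descriptions of the solid hull in \cite{BT}, \cite{BLT} and \cite{S} assume
\eqref{cond}. This assumption can be dropped if the radii $\rho_n$ are allowed to differ
from $r_{m_n}$. We are not aware of an earlier statement of the result.

\begin{theorem}\label{all}
For every weight $v$, the solid hull of $H_v^\infty(\C)$ is the space of all sequences
$(b_m)_{m=0}^\infty$ which satisfy \eqref{l2}.
\end{theorem}

Only the choice of the numbers $m_n$ is missing. We use a variant of
\cite[Lemma 5.1]{L}.

\begin{lemma}\label{choice}
Let $\delta(m,s):=\max_{r\ge0}\min(u_m(r),u_s(r))$ for $m,s>0$. There are numbers
$0<m_1<m_2<\dots$ tending to infinity with $\delta(m_n,m_{n+1})=1/2$ for all $n\in\N$.
\end{lemma}

\begin{proof}
The function $r^mv(r)$ is jointly continuous in $m>0$ and $r\ge0$, and it tends to $0$ as
$r\to\infty$, uniformly for bounded $m$. Hence $m\mapsto u_m$ is continuous for the
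supremum norm, and $\delta$ is continuous. Clearly $\delta(m,m)=1$. Also
$\delta(m,s)\to0$ as $s\to\infty$, by \eqref{small} and because $u_m$ vanishes at
infinity. Starting from $m_1=1$, we can therefore choose $m_{n+1}>m_n$ with
$\delta(m_n,m_{n+1})=1/2$. A finite limit $m$ of this sequence would satisfy
$\delta(m,m)=1/2$, so $m_n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Proposition \ref{easy} gives one inclusion. Conversely, suppose that the supremum $C$ in
\eqref{l2} is finite. Take $(m_n)_n$ from Lemma \ref{choice}, and let $\rho_n>0$ be a
point where $\min(u_{m_n},u_{m_{n+1}})$ attains its maximum $1/2$. Then \eqref{rho} holds
with $K=2$. Evaluating the same minimum at $r_{m_{n+1}}$ and at $r_{m_n}$ gives
$A(m_n,m_{n+1})\ge2$ and $B(m_n,m_{n+1})\ge2$, so Lemma \ref{sum} applies with $b=2$.
Step 2 of the proof of Theorem \ref{main} now shows that
$(b_m)_{m=0}^\infty\in S(H_v^\infty(\C))$.
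\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} J.M. Anderson, A.L. Shields, Coefficient multipliers of Bloch functions,
Trans. Amer. Math. Soc. 224 (1976), 255--265.

\bibitem{Ba} T. Bang, A solution of the ``plank problem'', Proc. Amer. Math. Soc. 2
(1951), 990--993.

\bibitem{BST} G. Bennett, D.A. Stegenga, R.M. Timoney, Coefficients of Bloch and
Lipschitz functions, Illinois J. Math. 25 (1981), 520--531.

\bibitem{BLT} J. Bonet, W. Lusky, J. Taskinen, Solid hulls and cores of weighted
$H^\infty$-spaces, arXiv:1711.00228.

\bibitem{BT} J. Bonet, J. Taskinen, Solid hulls of weighted Banach spaces of entire
functions, arXiv:1607.02237.

\bibitem{BT2} J. Bonet, J. Taskinen, Solid hulls of weighted Banach spaces of analytic
functions on the unit disc with exponential weights, arXiv:1702.00145.

\bibitem{F} J.J.F. Fournier, An interpolation problem for coefficients of $H^\infty$
functions, Proc. Amer. Math. Soc. 42 (1974), 402--408.

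\bibitem{Ki} S.V. Kislyakov, Fourier coefficients of boundary values of functions
analytic in the disc and in the bidisc, Trudy Mat. Inst. Steklov. 155 (1981), 77--94.

\bibitem{LKK} K. de Leeuw, J.-P. Kahane, Y. Katznelson, Sur les coefficients de Fourier
des fonctions continues, C. R. Acad. Sci. Paris S\'er. A 285 (1977), 1001--1003.

\bibitem{L} W. Lusky, On the isomorphism classes of weighted spaces of harmonic and
holomorphic functions, Studia Math. 175 (2006), 19--45.

\bibitem{N} F.L. Nazarov, The Bang solution of the coefficient problem, St. Petersburg
Math. J. 9 (1998), 407--419.

\bibitem{R} W. Rudin, Some theorems on Fourier coefficients, Proc. Amer. Math. Soc. 10
(1959), 855--859.

\bibitem{S} G. Schindl, Solid hulls and cores of classes of weighted entire functions
defined in terms of associated weight functions, arXiv:2005.03167.

\bibitem{TT} T. Tao, C. Thiele, Nonlinear Fourier analysis, arXiv:1201.5129.

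\end{thebibliography}

\end{document}
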